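\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wS}{\widehat w_{\mathrm S}}
\newcommand{\wM}{\widehat w_{\mathrm{MMA}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Nested model averaging: A cube-root oracle inequality\\ and the minimax regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

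\begin{document}
\maketitle

\begin{abstract}
Model averaging (MA) over nested linear models aims at the risk $R^*$ of the best convex combination of the candidates. This paper determines the order of the excess risk that must be paid to reach this target. We study a penalized Stein rule whose blocks are chosen by the data, and prove that its risk is at most $R^*+C\sigma^2(R^*/\sigma^2)^{1/3}$. The bound holds for every sample size, design and regression mean. It has no logarithmic factor, does not depend on the number of regressors, and needs only an error moment of some order above four. A matching lower bound shows that no estimator can improve the remainder. In particular, a single tuning-free procedure is fully asymptotically optimal whenever $R^*/\sigma^2\to\infty$. We also find the minimax regret when $\sigma^2$ is unknown. Finally, we show that Mallows MA over all $p$ nested models pays an additional term of exact order $\sigma^2\log p$, which locates the threshold for its asymptotic optimality.
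\end{abstract}

\section{Introduction}

Model averaging (MA) replaces the choice of one model by a weighted combination of several fits. For nested least squares fits, the best combination can have a substantially smaller risk than the best single model \citep{PY22}. The standard way to estimate its weights is the Mallows MA (MMA) of \citet{H07}. Write $R_a^*$ for the smallest risk of a convex combination of all $p$ nested models, and put $r_a=R_a^*/\sigma^2$, where $\sigma^2$ is the error variance. We call the excess of a risk over $R_a^*$, in units of $\sigma^2$, the \emph{regret}.

One line of work approaches $R_a^*$ through shrinkage. \citet{P23} identified $R_a^*$ with the risk of a monotone oracle in a sequence model, and applied the penalized blockwise Stein rule of \citet{CT01} on fixed blocks. For Gaussian errors with known variance, Theorem 3 and Corollary 3 of that paper bound the risk by $\{1+o(1)\}R_a^*+O(\nu_n\sigma^2)$. Here $\nu_n\to\infty$ is a tuning sequence, and the $o(1)$ term is of order $1/\log\nu_n$. Asymptotic optimality follows if $\nu_n=o(r_a)$. The case of unknown variance was left open there.

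A second line analyzes MMA directly. For monotone shrinkage by unbiased risk estimation, regret bounds of order $\sqrt p$ are due to \citet{BD98} and \citet{MFS14}. For polynomially decaying coefficients and sub-Gaussian errors, \citet{PLY25} obtained the order $\sqrt{r_a}(\log n)^{3/2}+(\log n)^3$. \citet{P25} treated errors with four moments. Most recently, \citet{P26} proved that MMA with $M$ candidates is within $O(M\sigma^2)$ of their best combination, and found the minimax rate for arbitrary collections of affine estimators. If the $O(M\sigma^2)$ bound is applied to blocks that grow by a factor $1+\zeta$, it gives a regret of order $\zeta r_a+\zeta^{-1}\log p$. This is at best $\sqrt{r_a\log p}$, even when $\zeta$ is tuned to the unknown $r_a$.

These results leave open whether the square root is the right order, and whether a dependence on $p$ is needed. We answer both questions in the negative. The contribution has three parts.
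\begin{enumerate}
\item A Stein-type MA estimator with data-driven blocks has regret $O(r_a^{1/3})$, uniformly in $n$, $p$, the design and the mean (Theorem~\ref{thm:main}). The errors need not be Gaussian or identically distributed, and the variance may be estimated.
\item The order $r_a^{1/3}$ is minimax among all estimators. When the variance is unknown, the minimax regret contains one further term, which we also determine (Theorem~\ref{thm:minimax}).
\item The worst-case regret of MMA over all nested models has exact order $r_a^{1/3}+\log p$. MMA is asymptotically optimal when $r_a/\log p\to\infty$, while its risk ratio diverges when $r_a/\log p\to0$ (Theorems~\ref{thm:mma} and~\ref{thm:mmalow}).
\end{enumerate}

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:connect} describes the estimator as a Stein rule and as an average of model selectors. Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} lists some open problems. All proofs are in the Appendix.

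\section{Problem setup}\label{sec:setup}

We observe
\[
y=\mu+\eps=X\beta+\eps,
\]
where $X$ is a fixed $n\times p$ matrix of rank $p\le n$. The errors $\eps_1,\dots,\eps_n$ are independent, with mean zero and variance $\sigma^2>0$. We use one of two moment conditions.

\begin{assumption}\label{a:q}
For some $q>4$ and $\kappa<\infty$, $\E|\eps_i|^q\le\kappa\sigma^q$ for all $i$.
\end{assumption}

\begin{assumption}\label{a:4}
For some $\kappa<\infty$, $\E\eps_i^4\le\kappa\sigma^4$ for all $i$.
\end{assumption}

The letters $C$ and $c$ denote positive constants that depend only on $q$ and $\kappa$ and may change from line to line. In statements about Gaussian errors they are absolute.

Let $P_k$ be the projection onto the first $k$ columns of $X$, with $P_0=0$. A candidate set is a set of model sizes $\cM=\{k_1<\dots<k_M\}\subseteq\{1,\dots,p\}$, and we put $K=k_M$. For $w$ in the unit simplex $\cW\subset\mathbb R^M$, define
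\[
\hat\mu_w=\sum_{m=1}^M w_mP_{k_m}y,\qquad L(w)=\|\hat\mu_w-\mu\|^2,\qquad R(w)=\E L(w).
\]
The oracle risk is $R^*=\min_{w\in\cW}R(w)$, and $r=R^*/\sigma^2\ge1$. For the complete set $\cM_a=\{1,\dots,p\}$, these quantities are $R_a^*$ and $r_a$.

\begin{definition}[\citealp{P23,PLY25}]
An estimator $\hat\mu$ is \emph{fully asymptotically optimal} along a sequence of problems if $\E\|\hat\mu-\mu\|^2\le\{1+o(1)\}R_a^*$.
\end{definition}

\section{Stein shrinkage on data-driven blocks}\label{sec:connect}

\subsection{A penalized Mallows criterion}

Let $\hat\sigma^2\ge0$ be any estimator of $\sigma^2$. It may depend on $y$ in an arbitrary way, and it may equal $\sigma^2$ if that is known. Put $\eta=\hat\sigma^2/\sigma^2-1$. Given penalty factors $1\ge\varphi_1\ge\varphi_2\ge\dots\ge0$, let $\hat w$ be any measurable minimizer over $\cW$ of
\begin{equation}\label{eq:crit}
\mathcal C(w)=\|y-\hat\mu_w\|^2+2\hat\sigma^2\sum_{m=1}^Mw_m\,b(k_m),\qquad b(k)=\sum_{j\le k}(1+\varphi_j).
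\end{equation}
The choice $\varphi_j=0$ gives the MMA weights $\wM$. Our Stein-type weights $\wS$ correspond to
\[
\varphi_j=j^{-2/5}.
\]

\subsection{Two representations}

Let $\phi_1,\dots,\phi_p$ be the Gram--Schmidt basis of the columns of $X$. Put $z_j=\phi_j^\top y$, $\theta_j=\phi_j^\top\mu$ and $\xi_j=\phi_j^\top\eps$. In terms of the cumulative weights $\gamma_j=\sum_{m:k_m\ge j}w_m$, we have $\hat\mu_w=\sum_{j\le K}\gamma_jz_j\phi_j$. For $0<t<1$, write $s=1-t$ and define
\[
k_w(t)=\#\{j\le K:\gamma_j>t\}\in\cM,\qquad
G_t(k)=\sum_{j\le k}\{sz_j^2-\hat\sigma^2(1+\varphi_j)\}.
\]

\begin{proposition}\label{prop:rep}
A vector $w\in\cW$ minimizes \eqref{eq:crit} if and only if $k_w(t)$ maximizes $G_t$ over $\cM$ for almost every $t$.

One minimizer is obtained as follows. Take the least concave majorant of the points $(b(k),\|P_ky\|^2)$, $k\in\cM$. Its vertices cut $\{k_1+1,\dots,K\}$ into blocks. Set $\hat\gamma_j=1$ for $j\le k_1$, and on each block $B$ set
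\begin{equation}\label{eq:stein}
\hat\gamma_j=\left(1-\frac{\hat\sigma^2\sum_{i\in B}(1+\varphi_i)}{\sum_{i\in B}z_i^2}\right)_+,\qquad j\in B,
\end{equation}
with $\hat\gamma_j=0$ if the denominator vanishes.
\end{proposition}

Formula \eqref{eq:stein} is a penalized blockwise Stein rule. Its blocks can be found by the pool-adjacent-violators algorithm in $O(M)$ operations. The first part of the proposition gives a second description,
\[
\hat\mu_{\hat w}=\int_0^1P_{k_{\hat w}(t)}\,y\,dt,
\]
in which $k_{\hat w}(t)$ minimizes the model selection criterion $\|y-P_ky\|^2+\hat\sigma^2b(k)/(1-t)$. Our proofs analyze these selectors one level $t$ at a time.

\begin{remark}[Origin of the ingredients]
Proposition~\ref{prop:rep} is a mild variant of known facts. Without the penalty, the reduction to isotonic regression appears in \citet{BD98}, \citet{MFS14} and \citet{CKT23}. The second of these papers notes the James--Stein form, and the third relates the solution to penalized model selection. The corresponding form of the oracle is used by \citet{P23} and \citet{CY26}. Describing an isotonic estimator through its level sets is the switching device of \citet{G85}, and the inflation $1+\varphi_j$ comes from \citet{CT01}. What is new here is the risk analysis.
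\end{remark}

\section{Risk of the Stein-type MA procedure}\label{sec:main}

\subsection{Oracle inequalities}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{a:q}, for every $n$, $X$, $\mu$ and $\cM$,
\[
\E L(\wS)\le R^*+C\sigma^2\left\{r^{1/3}+K\,\E\eta^2\right\}.
\]
In particular, if $\sigma^2$ is known and $\cM=\cM_a$, then $\E L(\wS)\le(1+Cr_a^{-2/3})R_a^*$.
\end{theorem}

The theorem places no condition on the gaps $k_m-k_{m-1}$ or on the order or size of the coefficients. The next result covers MMA, and also errors with only four moments.

\begin{theorem}\label{thm:mma}
Let $\Lambda=1$ if Assumption~\ref{a:q} holds, or if Assumption~\ref{a:4} holds and the errors are identically distributed. Let $\Lambda=\log(eK)$ if only Assumption~\ref{a:4} holds. Then, for both $\hat w=\wM$ and $\hat w=\wS$,
\[
\E L(\hat w)\le R^*+C\sigma^2\left\{\Lambda^{2/3}r^{1/3}+\Lambda\log(eK)+K\,\E\eta^2\right\}.
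\]
\end{theorem}

For MMA the additive logarithm cannot be removed.

\begin{theorem}\label{thm:mmalow}
Suppose that the errors are Gaussian, $\hat\sigma^2=\sigma^2$ and $\cM=\cM_a$. At $\mu=0$,
\[
\E L(\wM)\ge R_a^*+c\sigma^2\log p.
\]
Moreover, for every $\mu$, $\E L(\wM)\ge c\sigma^2\log p-6R_a^*$.
\end{theorem}

In this setting, MMA is therefore fully asymptotically optimal if $r_a/\log(ep)\to\infty$. In contrast, $\E L(\wM)/R_a^*\to\infty$ along \emph{every} sequence with $r_a/\log p\to0$.

\subsection{Full asymptotic optimality}

For $m<n$, let $\hat\sigma_m^2=\|y-P_my\|^2/(n-m)$.

\begin{corollary}\label{cor:var}
Suppose that Assumption~\ref{a:q} holds and $\cM=\cM_a$. The regret $\{\E L(\wS)-R_a^*\}/\sigma^2$ is at most
\begin{enumerate}
\item[(a)] $Cr_a^{1/3}$, if $\hat\sigma^2=\sigma^2$;
\item[(b)] $C\{r_a^{1/3}+p/(n-p)\}$, if $p<n$ and $\hat\sigma^2=\hat\sigma_p^2$;
\item[(c)] $C\{r_a^{1/3}+pr_a^2/n^2\}$, if $r_a\le p/4$ and $\hat\sigma^2=\hat\sigma^2_{\lfloor p/2\rfloor}$.
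\end{enumerate}
Suppose also that $r_a\to\infty$. Then the estimator is fully asymptotically optimal in case (a), in case (b) if $\limsup p/n<1$, and in case (c) if $r_a=o(p)$.
\end{corollary}

Case (c) allows the variance to be unknown even when $p=n$. We illustrate the results with the two examples of \citet{P23}, taking $p=n$ and Gaussian errors with fixed, known variance. The orders of $r_a$ are from \citet{PY22}.

\begin{example}[Polynomial decay]
Let $\theta_j=\sqrt n\,j^{-\alpha}$ with $\alpha>1/2$, so that $r_a\asymp n^{1/(2\alpha)}$. The relative excess $\E L(\wS)/R_a^*-1$ is at most of order $n^{-1/(3\alpha)}$, and the same holds for MMA. The earlier bounds are $1/\log\log n$ for the fixed-block Stein rule with $\nu_n=\lfloor\log n\rfloor$, and $n^{-1/(4\alpha)}$ times a power of $\log n$ for MMA.
\end{example}

\begin{example}[Exponential decay]
Let $\theta_j=\sqrt n\exp(-j^{\alpha})$ with $\alpha>0$, so that $r_a\asymp(\log n)^{1/\alpha}$. For every $\alpha$, the relative excess of $\wS$ is at most of order $(\log n)^{-2/(3\alpha)}$. By Corollary~\ref{cor:var}(c), this remains true with an estimated variance. MMA is fully asymptotically optimal for $\alpha<1$, but its risk ratio diverges for $\alpha>1$.
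\end{example}

\subsection{Minimax regret}

Suppose now that the errors are Gaussian. For $2\le\rho\le p$, define
\[
\cE_{\rm kn}(\rho)=\inf_{\hat\mu}\ \sup_{\beta:\ r_a\le\rho}\ \frac{\E\|\hat\mu-\mu\|^2-R_a^*}{\sigma^2}.
\]
The infimum is over all estimators, which may use $\sigma^2$ and need not be MA estimators. Define $\cE_{\rm un}(\rho)$ in the same way, except that $\hat\mu$ may not depend on $\sigma^2$ and the supremum is also taken over $\sigma^2>0$.

\begin{theorem}\label{thm:minimax}
For every design $X$ and all $2\le\rho\le p\le n$,
\[
\cE_{\rm kn}(\rho)\asymp\rho^{1/3},\qquad
\cE_{\rm un}(\rho)\asymp\rho^{1/3}+\min\left\{\frac{\rho^2}{p},\ \frac{p}{n-p+1}\right\},
\]
where the implied constants are absolute.
\end{theorem}

Thus $\wS$ attains $\cE_{\rm kn}(\rho)$, up to a constant, for all $\rho$ simultaneously. With $\hat\sigma_p^2$ it does the same for $\cE_{\rm un}(\rho)$ whenever $p/n$ is bounded away from one.

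The theorem also shows that the condition $r_a\to\infty$ cannot be weakened. On the class $\{r_a\le\rho\}$, every estimator has a worst-case risk ratio of at least $1+c\rho^{-2/3}$. Finally, Theorems~\ref{thm:mma}--\ref{thm:minimax} together show that the worst-case regret of MMA on this class, with known variance, has exact order $\rho^{1/3}+\log p$.

\subsection{Several remarks}

\begin{remark}[The exponent $1/3$]
The exponent is the one familiar from isotonic regression \citep{Z02}, with the sample size replaced by $r$. Known isotonic risk bounds do not directly give Theorem~\ref{thm:main}. The variables $z_j^2$ have unbounded variances and may be dependent, their means need not be monotone, and the same data are used twice in $\hat\gamma_jz_j$. Also, $K$ can be arbitrarily larger than $r$.
\end{remark}

\begin{remark}[Comparison with general aggregation bounds]
For $M>\sqrt n$, the minimax regret over arbitrary affine candidates has order $\{n\log(1+M/\sqrt n)\}^{1/2}$ in our normalization \citep{P26}. Since $r_a\le p$, the nested problem is strictly easier, with regret at most $Cp^{1/3}$. For a thin candidate set with $M\ll r^{1/3}$, the $O(M)$ bound of that paper is smaller than ours. It refers, however, to the oracle of the thin set and not to $R_a^*$.
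\end{remark}

\begin{remark}[Four moments]
Under Assumption~\ref{a:4}, \citet{P25} reaches $R_a^*$ by grouping the regressors into $M\gtrsim\log p$ blocks, with a remainder of order $M^2+o(r_a)$. Theorem~\ref{thm:mma} needs no grouping and replaces the $o(r_a)$ term by $r_a^{1/3}$ up to a logarithmic factor. For identically distributed errors it requires only $r_a/\log(ep)\to\infty$, provided that the variance term is negligible.
\end{remark}

\section{Discussion}\label{sec:disc}

Letting the data choose the blocks of a penalized Stein rule removes the tuning sequence of the fixed-block construction and reduces the regret to its minimax order. Several questions remain. We have not identified the sharp constant, and the constants in our proofs are not meant as a guide to small samples. When $\sigma^2$ is unknown and $p/n$ is close to one, the estimator that attains $\cE_{\rm un}(\rho)$ is chosen according to $\rho$. We do not know whether one estimator can attain this rate for all $\rho$. Finally, our benchmark is the simplex oracle. The relaxed weights also studied by \citet{P23} pose a different problem, to which the level-set argument does not apply.

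\appendix
\renewcommand{\thesection}{A.\arabic{section}}

\section{Standard results used in the proofs}

By rescaling, we take $\sigma=1$ unless stated otherwise. We use the following published results.

\begin{description}
\item[(F1)] \citep[Theorem 2]{W60}. Let $\eps$ have independent centered coordinates, and let $\nu\ge2$. For a fixed vector $a$ and a fixed matrix $A$,
\[
\E|a^\top\eps|^\nu\le C_\nu\|a\|^\nu\max_i\E|\eps_i|^\nu,\qquad
\E|\eps^\top A\eps-\E\eps^\top A\eps|^\nu\le C_\nu\|A\|_F^\nu\max_i\E|\eps_i|^{2\nu}.
\]
\item[(F2)] \citep[Theorem 1]{M76}. Let $\nu>2$ and let $V$ be nondecreasing. Suppose that $\E|S(l)-S(k)|^\nu\le\{V(l)-V(k)\}^{\nu/2}$ for all $k<l$. Then
\[
\E\max_{k\le j\le l}|S(j)-S(k)|^\nu\le C_\nu\{V(l)-V(k)\}^{\nu/2}.
\]
\item[(F3)] \citep[Theorem 6.1.1]{V18}. Let $\eps$ be as in (F1), and let $\eps'$ be an independent copy. If $A$ has zero diagonal and $F$ is convex, then $\E F(\eps^\top A\eps)\le\E F(4\eps^\top A\eps')$.
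\item[(F4)] \citep{K62}. If $W_m$ is a sum of $m$ i.i.d.\ centered variables of variance $v$, then $\E\sup_{m\ge0}(W_m-\delta m)\le v/(2\delta)$ for every $\delta>0$.
\item[(F5)] \citep[Section XII.8]{F71}. Let $W_0=0,W_1,\dots,W_N$ be a random walk with i.i.d.\ steps. The index of its first maximum has the same law as $\#\{1\le m\le N:W_m>0\}$. This is Sparre Andersen's theorem.
\end{description}

\section{Proof of Proposition~\ref{prop:rep} and the form of the oracle}

For any $w\in\cW$,
\[
\gamma_j=\int_0^11\{j\le k_w(t)\}\,dt,\qquad \gamma_j^2=\int_0^12t\,1\{j\le k_w(t)\}\,dt.
\]
Expanding the squares, and recalling that $s=1-t$, gives
\begin{align}
\mathcal C(w)&=\|y\|^2-2\int_0^1G_t(k_w(t))\,dt,\label{eq:Cint}\\
L(w)&=\|\mu\|^2+2\int_0^1H_t(k_w(t))\,dt,\qquad H_t(k)=\sum_{j\le k}(z_j\xi_j-sz_j^2).\label{eq:Lint}
\end{align}

The slopes of the concave majorant decrease. Hence \eqref{eq:stein} is nonincreasing in $j$ and is the cumulative weight vector of some $w\in\cW$. For this $w$, $k_w(t)$ is the right end of the last block whose slope exceeds $\hat\sigma^2/s$, or $k_1$ if there is no such block. That vertex maximizes $G_t(k)=s\|P_ky\|^2-\hat\sigma^2b(k)$ over $\cM$. So this $w$ maximizes the integrand in \eqref{eq:Cint} for every $t$. Any other vector minimizes $\mathcal C$ exactly when it does the same for almost every $t$. This proves the proposition.\qed

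\medskip
We next describe the oracle. Put $v_j=1+\theta_j^2$ and $V(k)=\sum_{j\le k}v_j$. Let $\bar V$ be the least concave majorant on $[k_1,K]$ of the points $(k,V(k))$, $k\in\cM$. Define $g_j=1$ for $j\le k_1$, and
\[
\lambda_j=\frac1{\bar V(j)-\bar V(j-1)}\in(0,1],\qquad g_j=1-\lambda_j,\qquad k_1<j\le K.
\]
Taking expectations in \eqref{eq:Lint} gives
\[
R(w)=\|\mu\|^2-2\int_0^1\{sV(k_w(t))-k_w(t)\}\,dt.
\]
The argument just given shows that $(g_j)$ is the cumulative weight vector of a minimizer $w^*$ of $R$. The point $k^*(t)=k_{w^*}(t)$ is a vertex of $\bar V$, so
\begin{equation}\label{eq:touch}
V(k^*(t))=\bar V(k^*(t)),\qquad V(k)\le\bar V(k)\quad\text{for }k\in\cM.
\end{equation}

On a block $B$ of $\bar V$, with common values $\lambda$ and $g$, we have $\sum_{j\in B}\theta_j^2=|B|(1/\lambda-1)$. The block therefore contributes $\sum_{j\in B}(\lambda^2\theta_j^2+g^2)=|B|g$ to the risk. It follows that $r=\sum_{j\le K}g_j+\|\mu-P_K\mu\|^2$. Since $g_j$ is nonincreasing,
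\begin{equation}\label{eq:size}
\sum_{j\le K}g_j\le r,\qquad g_j\le r/j,\qquad k^*(t)\le r/t.
\end{equation}

If $\cM=\cM_a$ and $m+1\ge2r_a$, then $g_j\le1/2$ for all $j>m$. Since $r_a\ge\sum_j(1-g_j)^2\theta_j^2$, this gives
\begin{equation}\label{eq:tail}
\sum_{j>m}\theta_j^2\le4r_a.
\end{equation}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:mma}}

The proof has a deterministic part and a probabilistic part. They are linked by the centered process
\[
T(k)=\sum_{j\le k}\{3\theta_j\xi_j+2(\xi_j^2-1)\}.
\]

\subsection*{A pathwise bound}

Fix $0<a\le1$, and define
\begin{align*}
\delta(t,k)&=\min\left\{\tfrac a2\sqrt t,\ \tfrac t2+\varphi_k+K^{-1/2}\right\},\\
Z_t&=\max_{1\le k\le K}\left\{T(k)-T(k^*(t))-\delta(t,k)\,|V(k)-V(k^*(t))|\right\}\ge0.
\end{align*}

\begin{lemma}\label{lem:path}
For every realization of $(y,\hat\sigma^2)$,
\[
L(\hat w)-L(w^*)\le2\int_0^1Z_t\,dt+C\Big\{1+a^2r+K\eta^2+\sum_{j\le K}\varphi_j\min(\varphi_j,g_j)\Big\}.
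\]
\end{lemma}

\begin{proof}
As is usual for sharp oracle inequalities \citep[see, e.g.,][]{B18}, we use the optimality of $\hat w$ to create a negative drift. Here the multiplier of the optimality condition depends on the level $t$.

Fix $t$ such that $k=k_{\hat w}(t)$ maximizes $G_t$ over $\cM$. Write $k^*=k^*(t)$, $\delta=\delta(t,k)\le1/2$ and $c_j=(1+\eta)(1+\varphi_j)$. Let $F_t=H_t+(1+1/s)G_t$. Since $G_t(k)\ge G_t(k^*)$,
\[
H_t(k)-H_t(k^*)\le F_t(k)-F_t(k^*).
\]
The identity $z_j\xi_j+z_j^2=3\theta_j\xi_j+2(\xi_j^2-1)+v_j+1$ shows that
\[
F_t(k)=T(k)+V(k)+\sum_{j\le k}\{1-(1+1/s)c_j\}.
\]
Using the definition of $Z_t$, and then \eqref{eq:touch}, we obtain
\begin{equation}\label{eq:AB}
H_t(k)-H_t(k^*)\le Z_t+\sum_{k^*<j\le k}A_j+\sum_{k<j\le k^*}B_j,
\end{equation}
where at least one of the sums is empty and
\[
A_j=\frac{1+\delta}{\lambda_j}+1-\Big(1+\frac1s\Big)c_j,\qquad
B_j=-\frac{1-\delta}{\lambda_j}-1+\Big(1+\frac1s\Big)c_j.
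\]
For $k_1<j\le K$, put
\[
h_j=\tfrac a2\sqrt{g_j}+K^{-1/2}+4|\eta|,\qquad u=u_j(t)=|t-g_j|/\lambda_j.
\]

\emph{The terms $A_j$.} Here $t\ge g_j$, so $s=\lambda_j(1-u)$ with $0\le u<1$. Because $1+\eta\ge0$, we have $1-c_j\le|\eta|\le|\eta|/\lambda_j$ and
\[
\frac{c_j}s\ge\frac{(1+\eta)(1+\varphi_j+u)}{\lambda_j}\ge\frac{1+\varphi_j+u-3|\eta|}{\lambda_j}.
\]
Hence $\lambda_jA_j\le\delta-\varphi_j-u+4|\eta|$.

The function $d(t)=\frac12\min(t,a\sqrt t)$ is Lipschitz with constant $1/2$. Since $j\le k$, we have $\varphi_j\ge\varphi_k$. Also $t-g_j\le u$. Therefore
\[
\delta-\varphi_j\le d(t)+K^{-1/2}\le\tfrac a2\sqrt{g_j}+\tfrac u2+K^{-1/2},
\]
and we conclude that
\begin{equation}\label{eq:A}
A_j\le\lambda_j^{-1}(h_j-u/2)_+.
\end{equation}

\emph{The terms $B_j$.} Here $t<g_j$, so $s=\lambda_j(1+u)$ and $\delta\le\frac a2\sqrt{g_j}$. From $c_j-1\le\varphi_j+2|\eta|$ and $1+s\le2$,
\[
sB_j\le1+2\varphi_j+4|\eta|-(1-\delta)(1+u)\le2\varphi_j+h_j-u/2.
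\]
Since $s\ge\lambda_j$, it follows that
\begin{equation}\label{eq:B}
B_j\le\lambda_j^{-1}\left\{(h_j-u/4)_++(2\varphi_j-u/4)_+\right\}.
\end{equation}

\emph{Integration over $t$.} The bounds \eqref{eq:A} and \eqref{eq:B} are nonnegative and do not involve $k$. We may thus extend the two sums in \eqref{eq:AB} to all $j\in(k_1,K]$ with $g_j\le t$ and with $g_j>t$, respectively. Now integrate, using $|dt|=\lambda_j\,du$. The integral of \eqref{eq:A} over $t\in[g_j,1)$ is at most $h_j^2$. The integral of \eqref{eq:B} over $t\in(0,g_j)$ is at most
\[
2h_j^2+\min\{8\varphi_j^2,\ 2\varphi_jg_j/\lambda_j\}\le2h_j^2+16\varphi_j\min(\varphi_j,g_j).
\]
The last step uses $\lambda_j\ge1/2$ when $g_j\le1/2$, and $\varphi_j\le2g_j$ otherwise. By \eqref{eq:size},
\[
\sum_jh_j^2\le3(a^2r/4+1+16K\eta^2).
\]
The lemma now follows from \eqref{eq:Lint}.
\end{proof}

\subsection*{A maximal inequality with drift}

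For a fixed $k_0\in\{1,\dots,K\}$ and $\delta>0$, put $x_k=|V(k)-V(k_0)|$, so that $x_k\ge|k-k_0|$. Define
\[
Z(k_0,\delta)=\max_{1\le k\le K}\{T(k)-T(k_0)-\delta x_k\}.
\]

\begin{lemma}\label{lem:noise}
With $\Lambda$ as in Theorem~\ref{thm:mma}, we have $\E Z(k_0,\delta)\le C\Lambda/\delta$. Under Assumption~\ref{a:q}, we also have, for every $x>0$,
\begin{equation}\label{eq:far}
\E\max_{k:\,x_k\ge x}\{T(k)-T(k_0)-\delta x_k\}_+\le C\delta^{-1}(\delta^2x)^{1-q/4},
\end{equation}
where an empty maximum is zero.
\end{lemma}

\begin{proof}
\emph{Step 1: peeling.} Suppose that a process $S$ satisfies, for some $\nu>2$,
\begin{equation}\label{eq:incr}
\E|S(l)-S(k)|^\nu\le C\{V(l)-V(k)\}^{\nu/2},\qquad k<l.
\end{equation}
Let $S^\star(x)=\max_{k:x_k\le x}|S(k)-S(k_0)|$. Applying (F2) on each side of $k_0$ gives $\E S^\star(x)^\nu\le Cx^{\nu/2}$. For $m\ge0$ and $m_0>0$ we have $(m-m_0)_+\le m^\nu m_0^{1-\nu}$. Hence
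\begin{align*}
\E\max_{k:x_k\ge x}\{S(k)-S(k_0)-\delta x_k\}_+
&\le\sum_{i\ge0}\E\{S^\star(2^{i+1}x)-\delta2^ix\}_+\\
&\le C\sum_{i\ge0}(2^ix)^{\nu/2}(\delta2^ix)^{1-\nu}\le C\delta^{-1}(\delta^2x)^{1-\nu/2}.
\end{align*}
Take $x=\delta^{-2}$ and add $\E S^\star(\delta^{-2})\le C/\delta$. This yields
\begin{equation}\label{eq:driftS}
\E\max_k\{S(k)-S(k_0)-\delta x_k\}\le C/\delta.
\end{equation}

\emph{Step 2: Assumption~\ref{a:q}.} For $k<l$ and $D=P_l-P_k$,
\[
T(l)-T(k)=3(D\mu)^\top\eps+2(\eps^\top D\eps-\operatorname{tr}D),\qquad
\|D\mu\|^2+\|D\|_F^2=V(l)-V(k).
\]
By (F1), $T$ satisfies \eqref{eq:incr} with $\nu=q/2$. Both claims follow from Step 1.

\emph{Step 3: Assumption~\ref{a:4}.} Write $T=S+2Q$, where $Q(k)=\sum_i(P_k)_{ii}\zeta_i$ and $\zeta_i=\eps_i^2-1$. Then
\[
S(l)-S(k)=3(D\mu)^\top\eps+2\eps^\top D^\circ\eps,
\]
where $D^\circ$ is $D$ with its diagonal set to zero. By (F3), the linear part of (F1), and Minkowski's inequality,
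\[
\E(\eps^\top D^\circ\eps)^4\le C\,\E\|D^\circ\eps'\|^4\le C\Big[\sum_i\{\E(D^\circ\eps')_i^4\}^{1/2}\Big]^2\le C\|D\|_F^4.
\]
So $S$ satisfies \eqref{eq:incr} with $\nu=4$, and \eqref{eq:driftS} applies to it. After splitting the drift between $S$ and $2Q$, it remains to show that, for every $\delta>0$,
\begin{equation}\label{eq:Q}
\E\max_k\{Q(k)-Q(k_0)-\delta|k-k_0|\}\le C\Lambda/\delta.
\end{equation}

Let $\phi_{ji}$ be the $i$th coordinate of $\phi_j$. Let $U_1,\dots,U_n$ be independent of each other and of $\eps$, with $\Prob(U_i=j)=\phi_{ji}^2$ for $j\le K$ and $U_i=\infty$ otherwise. This is possible because $\sum_{j\le K}\phi_{ji}^2\le1$. Since $\sum_i\phi_{ji}^2=1$, for $k\ge k_0$ we have
\[
Q(k)-Q(k_0)-\delta(k-k_0)=\E_U\sum_{i:\,k_0<U_i\le k}(\zeta_i-\delta).
\]
Move the maximum over $k$ inside $\E_U$, condition on $U$, and order the indices by the value of $U_i$. Each sum then has the form $W_m-\delta m$ with $0\le m\le N$. Here $W_m$ is a partial sum of independent centered variables of variance at most $\kappa$, and $N\le\#\{i:U_i\le K\}$, so that $\E N\le K$.

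If the errors are identically distributed, (F4) bounds the conditional expected maximum by $\kappa/(2\delta)$. In general, Doob's inequality and the bound $(x-x_0)_+\le x^2/(4x_0)$ give
\[
\E\Big[\max_{0\le m\le N}(W_m-\delta m)\,\Big|\,U\Big]\le\sum_{i\ge0:\,2^i\le N}\frac{4\kappa2^{i+1}}{4\delta2^i}\le\frac{C\log(1+N)}\delta.
\]
By Jensen's inequality, $\E\log(1+N)\le\log(eK)$. The range $k<k_0$ is treated in the same way, with $-\zeta_i$ in place of $\zeta_i$. This proves \eqref{eq:Q}.
\end{proof}

\subsection*{Completion of the proofs}

Both penalties satisfy $\varphi_j\le j^{-2/5}$. By \eqref{eq:size},
\[
\sum_j\varphi_j\min(\varphi_j,g_j)\le\sum_{j\le r^{5/3}}j^{-4/5}+r\sum_{j>r^{5/3}}j^{-7/5}\le Cr^{1/3}.
\]
Since $\delta(t,k)$ is a minimum of two terms, we have $Z_t\le Z(k^*(t),a\sqrt t/2)+Z_t'$, where
\[
Z_t'=\max_{1\le k\le K}\left\{T(k)-T(k^*(t))-\big(\tfrac t2+\varphi_k+K^{-1/2}\big)|V(k)-V(k^*(t))|\right\}.
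\]
The index $k^*(t)$ is not random, and $\E L(w^*)=r$. Lemmas~\ref{lem:path} and~\ref{lem:noise} therefore give
\begin{equation}\label{eq:master}
\E L(\hat w)-r\le C\left\{\frac\Lambda a+a^2r+r^{1/3}+K\,\E\eta^2\right\}+2\int_0^1\E Z_t'\,dt.
\end{equation}
Choose $a=\min\{1,(\Lambda/r)^{1/3}\}$. Then $\Lambda/a+a^2r\le\Lambda+2\Lambda^{2/3}r^{1/3}$.

For Theorem~\ref{thm:mma}, Lemma~\ref{lem:noise} gives $\E Z_t'\le C\Lambda/(t/2+K^{-1/2})$. The integral of this bound is at most $C\Lambda\log(eK)$, which proves the theorem.

For Theorem~\ref{thm:main}, we have $\Lambda=1$ and $\varphi_k=k^{-2/5}$. Put $t_0=(2r)^{-4/5}$. For $t\ge t_0$ we use $\E Z_t'\le C/t$, which contributes at most $C\log(2r)\le Cr^{1/3}$.

For $t<t_0$, put $N_t=t^{-9/4}$. By \eqref{eq:size}, $k^*(t)\le r/t\le N_t/2$. If $k\le N_t$, then $\varphi_k\ge t^{9/10}$. If $k>N_t$, then $|V(k)-V(k^*(t))|\ge N_t/2$. Apply the first bound of Lemma~\ref{lem:noise} to the first range, with $\delta=t^{9/10}$. Apply \eqref{eq:far} to the second range, with $\delta=t/2$ and $x=N_t/2$. The result is
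\[
\E Z_t'\le Ct^{-9/10}+Ct^{-1+(q-4)/16}.
\]
This is integrable at zero because $q>4$. Substituting in \eqref{eq:master} proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:mmalow}}

Let $\hat k(t)$ be the smallest maximizer of $G_t(k)=\sum_{j\le k}(sz_j^2-1)$ over $1\le k\le p$. By Proposition~\ref{prop:rep}, for almost every $t$ the index $k=k_{\hat w}(t)$ satisfies $k\ge\hat k(t)$ and $G_t(k)\ge G_t(m)$ for all $1\le m\le p$. If $k>m$, the second inequality gives $\sum_{m<j\le k}z_j^2\ge k-m$. Consequently,
\begin{equation}\label{eq:low1}
\sum_{j>m}\hat\gamma_j^2z_j^2=\int_0^12t\sum_{m<j\le k_{\hat w}(t)}z_j^2\,dt\ge\int_0^12t\{\hat k(t)-m\}\,dt.
\end{equation}

At $\mu=0$, $\hat k(t)-1$ is the index of the first maximum of a random walk with $p-1$ steps, each distributed as $s\chi_1^2-1$. By (F5),
\begin{equation}\label{eq:low2}
\begin{split}
\int_0^12t\,\E\{\hat k(t)-1\}\,dt&=\sum_{l=1}^{p-1}\int_0^12t\,\Prob(s\chi_l^2>l)\,dt\\
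&=\sum_{l=1}^{p-1}\E\Big(1-\frac l{\chi_l^2}\Big)_+^2\ge c\log p.
\end{split}
\end{equation}
For the last step, note that $1-l/\chi_l^2\ge1/(2\sqrt l)$ on the event $\{\chi_l^2\ge l+\sqrt l\}$. By the central limit theorem, the probability of this event is bounded below uniformly in $l$. At $\mu=0$ we have $r_a=1$ and $L(\hat w)=z_1^2+\sum_{j>1}\hat\gamma_j^2z_j^2$. The first claim follows from \eqref{eq:low1} with $m=1$.

Now let $\mu$ be arbitrary. The index $\hat k(t)$ is nondecreasing in each $z_j^2$. These variables are independent, and each is stochastically at least as large as $\chi_1^2$. So the left side of \eqref{eq:low2} is at least $c\log p$ for every $\mu$. Take $m=\min\{p,\lceil2r_a\rceil\}\le3r_a$. By \eqref{eq:tail} and \eqref{eq:low1},
\[
\E L(\hat w)\ge\frac12\E\sum_{j>m}\hat\gamma_j^2z_j^2-\sum_{j>m}\theta_j^2\ge\frac12(c\log p-3r_a)-4r_a.
\]
This proves the second claim.\qed

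\section{Proof of Corollary~\ref{cor:var}}

Let $\Pi=I-P_m$ and $\Delta_m=\|\Pi\mu\|^2$. For $\hat\sigma^2=\hat\sigma^2_m$,
\[
(n-m)\eta=\Delta_m+2\mu^\top\Pi\eps+(\eps^\top\Pi\eps-\operatorname{tr}\Pi).
\]
By (F1) with $\nu=2$,
\[
\E\eta^2\le C\left\{\frac{\Delta_m^2}{(n-m)^2}+\frac1{n-m}\right\}.
\]
In case (b), $\Delta_p=0$, so $p\,\E\eta^2\le Cp/(n-p)$. In case (c), $m+1>p/2\ge2r_a$, so \eqref{eq:tail} gives $\Delta_m\le4r_a$. Since $n-m\ge n/2$, we get $p\,\E\eta^2\le C(1+pr_a^2/n^2)$. All three bounds now follow from Theorem~\ref{thm:main}. Dividing them by $r_a$ gives the last assertion.\qed

\section{Proof of Theorem~\ref{thm:minimax}}

\subsection*{Upper bounds}

For known variance, use Corollary~\ref{cor:var}(a). For unknown variance, first suppose that $\rho\le p/4$. Part (c) then gives regret at most $C(\rho^{1/3}+\rho^2/p)$. If $\rho>p/4$, the estimator $P_py$ has regret at most $p\le16\rho^2/p$. Next, if $p<n$, part (b) gives regret at most $C\{\rho^{1/3}+p/(n-p+1)\}$. If $p=n$, the minimum in the theorem equals $\rho^2/p$, so this last bound is not needed.

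\subsection*{Lower bound for known variance}

We bound the regret below by a Bayes regret, as is standard in compound decision problems \citep[see][]{PW21}, and use a hypercube of Assouad type. It suffices to estimate $\theta\in\mathbb R^p$. We shall use the elementary inequality
\begin{equation}\label{eq:two}
f\|x-x_0\|^2+f'\|x-x_1\|^2\ge\frac{ff'}{f+f'}\|x_0-x_1\|^2,\qquad f,f'>0.
\end{equation}

Let $J=\lfloor(\rho-1)^{1/3}\rfloor\ge1$ and $h=1/(4J)$. Divide $\{2,\dots,1+J^3\}$ into consecutive blocks $B_1,\dots,B_J$, each of size $J^2$. Draw $\omega$ uniformly from $\{0,1\}^J$, and set
\[
\ell_i=\tfrac12+(i-1+\omega_i)h\in[\tfrac12,\tfrac34],\qquad i=1,\dots,J.
\]
Given $\omega$, draw the coordinates of $\theta$ independently. Take $\theta_1\sim N(0,A)$, take $\theta_j\sim N(0,1/\ell_i-1)$ for $j\in B_i$, and set all other coordinates to zero. The model of size $1+J^3$ is unbiased, so $r_a\le1+J^3\le\rho$ for every draw.

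The sequence $\ell_i$ is nondecreasing. Hence the cumulative weights equal to $1$ at $j=1$, to $1-\ell_i$ on $B_i$, and to $0$ afterwards are feasible. Averaging their risk over the prior gives
\[
\E r_a\le1+J^2\sum_i\E(1-\ell_i).
\]
Given $(\omega,y)$, the coordinate $\theta_j$ with $j\in B_i$ has mean $(1-\ell_i)z_j$ and variance $1-\ell_i$. The posterior variance of $\theta_1$ is $A/(1+A)$. So every estimator satisfies
\begin{equation}\label{eq:bayes}
\E\|\hat\theta-\theta\|^2-\E r_a\ge-\frac1{1+A}+\sum_{i=1}^J\E\|\hat\theta_{B_i}-(1-\ell_i)z_{B_i}\|^2.
\end{equation}

Fix $i$, and let $\ell$ and $\ell'=\ell+h$ be the two possible values of $\ell_i$. The corresponding densities $f$ and $f'$ of $z_{B_i}$ are those of $N(0,I/\ell)$ and $N(0,I/\ell')$ in dimension $J^2$. The rest of the data is independent of $(\omega_i,z_{B_i})$. By \eqref{eq:two} and the Cauchy--Schwarz inequality, the $i$th term of \eqref{eq:bayes} is at least
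\[
\frac{h^2}2\int\frac{ff'}{f+f'}\|z\|^2dz\ge\frac{h^2}2\,\frac{\big(\int\sqrt{ff'}\,\|z\|^2dz\big)^2}{\int(f+f')\|z\|^2dz}.
\]
The function $\sqrt{ff'}$ equals $\alpha$ times the density of $N(0,2I/(\ell+\ell'))$, where
\[
\alpha^2=\Big\{1-\frac{h^2}{(\ell+\ell')^2}\Big\}^{J^2/2}\ge1-J^2h^2=\frac{15}{16}.
\]
The numerator above is therefore at least $\frac{15}{16}J^4$, and the denominator is at most $4J^2$. Each term of the sum in \eqref{eq:bayes} is thus at least $15/2048$. Letting $A\to\infty$ gives
\[
\cE_{\rm kn}(\rho)\ge\frac{15J}{2048}\ge c\rho^{1/3}.
\]

\subsection*{Lower bound for unknown variance}

Fix an estimator $\hat\theta$ whose worst-case regret $\cE$ is finite. The preceding bound gives $\cE\ge c\rho^{1/3}\ge c$. Put
\[
\tau=\min\left\{\frac{\rho-1}{4p},\ \frac1{\sqrt{n-p+1}}\right\}\le\frac14,\qquad \chi=\frac\tau{1+\tau}.
\]
Let $\tilde\theta$ be the projection of $\hat\theta$ onto the ball $\mathcal B=\{\|\theta\|^2\le4p\tau\}$. For $\theta\in\mathcal B$, this projection does not increase the loss. We compare two laws of the data.

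Under $\Prob_1$, let $\theta=0$ and $\sigma^2=1+\tau$. Then $r_a=1$, and so $\E_1\|\tilde\theta\|^2\le2(1+\cE)$.

Under $\Prob_0$, let $\sigma^2=1$ and $\theta\sim N(0,\tau I_p)$. On $\mathcal B$ we have $r_a\le1+\|\theta\|^2\le\rho$. The cumulative weights $(1,\chi,\dots,\chi)$ show that $\E_0r_a\le1+p\chi$. Off $\mathcal B$, the loss of $\tilde\theta$ is at most $4\|\theta\|^2$. The variable $Y=\|\theta\|^2/\tau$ is chi-squared with $p$ degrees of freedom, and $Y\le4(Y-p)^2/(9p)$ when $Y>4p$. Hence
\[
\E_0[4\|\theta\|^2;\,\theta\notin\mathcal B]=4\tau\,\E[Y;\,Y>4p]\le1.
\]
Together these bounds give $\E_0\|\tilde\theta-\theta\|^2\le p\chi+2+\cE$. The posterior law of $\theta$ is $N(\chi z,\chi I_p)$, so the left side equals $p\chi+\E_0\|\tilde\theta-\chi z\|^2$. It follows that
\begin{equation}\label{eq:sum}
\E_0\|\tilde\theta-\chi z\|^2+\E_1\|\tilde\theta\|^2\le4+3\cE.
\end{equation}

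Under both laws, $z\sim N(0,(1+\tau)I_p)$, and $z$ is independent of the $n-p$ residual coordinates. The densities $f_0$ and $f_1$ of those coordinates satisfy
\[
\int\frac{f_0f_1}{f_0+f_1}\ge\frac12\Big(\int\sqrt{f_0f_1}\Big)^2=\frac12\Big\{1-\frac{\tau^2}{(2+\tau)^2}\Big\}^{(n-p)/2}\ge\frac38.
\]
When $n=p$, the left side is read as $1/2$. By \eqref{eq:two}, the left side of \eqref{eq:sum} is at least
\[
\tfrac38\,\chi^2p(1+\tau)\ge\tfrac3{10}\,p\tau^2.
\]
Since $\cE\ge c$, we conclude that
\[
\cE\ge cp\tau^2\ge c\min\left\{\frac{\rho^2}p,\ \frac p{n-p+1}\right\}.
\]
Combining this with $\cE\ge c\rho^{1/3}$ completes the proof.\qed

\end{document}
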